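\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathbf a}
\newcommand{\B}{\mathbf b}
\newcommand{\C}{\mathbf c}
\newcommand{\D}{\mathbf d}
\newcommand{\J}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\arr}{\mathcal A}
\newcommand{\ZZ}{\mathcal Z}

\begin{document}

\title{Flag enumerations of arbitrary matroid base polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
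We give a formula for the $\C\D$-index of the base polytope of every matroid, extending the known formula for split matroids. It is a sum over modular pairs of chains of cyclic flats, and each term depends only on ranks and on sizes of pairwise intersections. The formula comes from a fact about all convex polytopes: the $\C\D$-index is a quadratic function of the indicator function. We also show that the $f$-vector of a matroid base polytope need not be unimodal.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{base polytope} $Q(M)$ of a matroid $M$ on $[n]$ is the convex hull of the vectors $e_B=\sum_{i\in B}e_i$, where $B$ runs over the bases of $M$. The numbers of flags of faces of a polytope $P$ are recorded by its $\C\D$-index $\Psi(P)$ \cite{BK}. In this paper we determine $\Psi(Q(M))$ for all matroids $M$.

Kim \cite[Theorem 3.2]{Kim} found how the $\C\D$-index changes when a polytope is cut by one hyperplane. From this he derived a formula for matroids of rank $2$, and he asked for a matroid form of his theorem in higher rank \cite[Question 5.2]{Kim}. Ferroni and Schr\"oter \cite{FS} computed the $f$-vector of $Q(M)$ for split matroids, and Faustini and Vargas \cite{FV} extended their formula to the $\C\D$-index. Both proofs use the fact that the cuts which produce a split matroid polytope from the hypersimplex do not overlap. Both formulas involve single cyclic flats and modular pairs of cyclic flats, but no triples.

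The obstacle for general matroids is that $\Psi$ is not a valuation: it does not respect linear relations among indicator functions of polytopes. In Section~\ref{sec-cd} we show that it is quadratic instead. For a central hyperplane arrangement $\arr$, an \emph{$\arr$-polytope} is a polytope each of whose edges is orthogonal to a hyperplane of $\arr$. Each chamber $\pi$ of $\arr$ selects a vertex $v_\pi(P)$ of such a polytope.

\begin{theorem}[Theorem~\ref{thm-quadratic}]
There are explicit $\C\D$-polynomials $\omega(\pi,\pi')$, depending only on $\arr$, such that
\[
\Psi(P,P')=\sum_{\pi,\pi'\,:\ v_\pi(P)=v_{\pi'}(P')}\omega(\pi,\pi')
\]
is a valuation in each argument, and $\Psi(P,P)=\Psi(P)$ for every $\arr$-polytope $P$.
\end{theorem}

This gives a formula for the $\C\D$-index under an arbitrary subdivision. For matroids it is a formula in terms of greedy bases, valid in every rank.

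In Section~\ref{sec-main} we prove our main result. Call two chains $C,C'$ of proper cyclic flats a \emph{modular pair} if $r(F)+r(G)=r(F\cup G)+r(F\cap G)$ for all $F\in C$ and $G\in C'$. Chains may be empty. Loops and coloops can be deleted without affecting $\Psi(Q(M))$.

\begin{theorem}[Theorem~\ref{thm-main}]
Let $M$ be any matroid of rank $k$ on $[n]$ without loops or coloops. Then
\[
\Psi(Q(M))=\sum_{(C,C')}W(C,C'),
\]
summed over the modular pairs of chains of proper cyclic flats. The $\C\D$-polynomial $W(C,C')$ is given by \eqref{eq-W}. It depends only on $n$, $k$, the sizes and ranks of the flats in the two chains, and the numbers $|F\cap G|$ for $F\in C$, $G\in C'$.
\end{theorem}

Section~\ref{sec-classes} treats special classes. For split matroids the chains have at most one member, which recovers the expansions of \cite{FS,FV} and explains why no triples occur in them. We also show that the $\C\D$-index for a Dowling geometry depends on the group only through its order, and that the $f$-vector can be computed in polynomial time in fixed rank.

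Ferroni and Schr\"oter \cite{FS} asked whether the $f$-vectors of matroid base polytopes are unimodal, or even log-concave. In Section~\ref{sec-peaks} we answer this in the negative, by an argument independent of the main theorem.

\begin{theorem}[Theorem~\ref{thm-peaks}]
There is a constant $\gamma>0$ such that, for every large even $n$, some connected split matroid on $[n]$ has a base polytope whose $f$-vector has at least $\gamma\sqrt n$ peaks.
\end{theorem}

Our matroid terminology follows \cite{Oxley}. Faces of polytopes are nonempty. We write $\one_P$ for the indicator function of $P$, and $\one\{\cdot\}$ for the truth value of a statement.

\section{Matroid base polytopes}
\label{sec-polytopes}

This section collects what we need about cyclic flats and the faces they define.

Let $M$ be a matroid of rank $k$ on $[n]$ without loops or coloops. A flat is \emph{cyclic} if it is a union of circuits. The cyclic flats form a lattice $\ZZ$ under inclusion, and the \emph{proper} ones are those in $\ZZ^\circ=\ZZ\setminus\{\emptyset,[n]\}$. Bonin and de Mier characterize these lattices as follows.

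\begin{theorem}[{\cite[Theorem 3.2]{BdM}}]
\label{thm-axioms}
A family $\ZZ$ of subsets of $[n]$ with a function $r:\ZZ\to\mathbb Z$ is the family of cyclic flats of a matroid, with their ranks, if and only if
\begin{enumerate}[(i)]
\item $\ZZ$ is a lattice under inclusion whose least element has rank $0$,
\item $0<r(G)-r(F)<|G\setminus F|$ whenever $F\subsetneq G$, and
\item $r(F)+r(G)\ge r(F\vee G)+r(F\wedge G)+|(F\cap G)\setminus(F\wedge G)|$ for all $F,G$.
\end{enumerate}
\end{theorem}

Put $x(S)=\sum_{i\in S}x_i$, let $H_S$ be the hyperplane $x(S)=r(S)$, and let $\Delta=\Delta_{k,n}=\{x\in[0,1]^n:x([n])=k\}$. Edmonds' inequalities $x(S)\le r(S)$ and the identity $r(S)=\min_{F\in\ZZ}(r(F)+|S\setminus F|)$ give the standard description
\begin{equation}
\label{eq-ineq}
Q(M)=\{x\in\Delta: x(F)\le r(F)\text{ for all }F\in\ZZ^\circ\}.
\end{equation}

Call $D\subseteq\ZZ^\circ$ \emph{closed} if $D\cup\{\emptyset,[n]\}$ is a sublattice of $\ZZ$. By Theorem~\ref{thm-axioms}, this sublattice, with the same ranks, is the lattice of cyclic flats of a matroid $M^D$. Its base polytope is obtained by keeping only the inequalities with $F\in D$ in \eqref{eq-ineq}. Every chain $C\subseteq\ZZ^\circ$ is closed, and $M^C$ is a Schubert matroid.

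For $x\in\Delta$ put $g_x(F)=r(F)-x(F)$. Since $0\le x_i\le1$,
\[
x(F)+x(G)\le x(F\vee G)+x(F\wedge G)+|(F\cap G)\setminus(F\wedge G)|.
\]
Subtracting this from Theorem~\ref{thm-axioms}(iii) gives
\begin{equation}
\label{eq-submod}
g_x(F)+g_x(G)\ge g_x(F\vee G)+g_x(F\wedge G).
\end{equation}
As $g_x\ge0$ for $x\in Q(M)$, it follows that
\[
D_\sigma=\{F\in\ZZ^\circ:\sigma\subseteq H_F\}
\]
is closed for each face $\sigma$ of $Q(M)$.

The next proposition is a known form of the Derksen--Fink expansion \cite{DF} in Schubert matroids; see Hampe \cite{Hampe} and Ferroni \cite{Ferroni}. We include a short proof.

\begin{proposition}
\label{prop-chains}
With $C$ running over all chains in $\ZZ^\circ$,
\[
\one_{Q(M)}=\sum_C\ \sum_{C_0\subseteq C}(-1)^{|C\setminus C_0|}\,\one_{Q(M^{C_0})}.
\]
\end{proposition}

\begin{proof}
Both sides vanish outside $\Delta$. Fix $x\in\Delta$ and let $V=\{F\in\ZZ:g_x(F)<0\}$, a subset of $\ZZ^\circ$. At $x$ the inner sum equals $(-1)^{|C|}\one\{C\subseteq V\}$. If $V=\emptyset$, both sides are therefore $1$.

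Otherwise let $F_0$ minimize $g_x$ on $\ZZ$. By \eqref{eq-submod}, $g_x(F\vee F_0)\le g_x(F)$, so $F\mapsto F\vee F_0$ maps $V$ to itself. The relations $F\le F\vee F_0\ge F_0$ show that the order complex of $V$ is contractible \cite[Section 10]{Bjorner}. Hence $\sum_{C\subseteq V}(-1)^{|C|}=0$, and both sides are $0$.
\end{proof}

\begin{lemma}
\label{lem-modular}
Two chains $C,C'\subseteq\ZZ^\circ$ form a modular pair if and only if some point of $Q(M)$ lies on $H_F$ for all $F\in C\cup C'$.
\end{lemma}

\begin{proof}
If $x\in Q(M)\cap H_F\cap H_G$, then
\[
r(F)+r(G)=x(F\cup G)+x(F\cap G)\le r(F\cup G)+r(F\cap G),
\]
and equality holds by submodularity.

For the converse, adjoin $\emptyset$ and $[n]$ to both chains, and list them in increasing order as $(F_i)_{i\ge0}$ and $(G_j)_{j\ge0}$. The sets $F_{i-1}\cup(F_i\cap G_j)$ form a chain containing every $F_i$. Hence some basis $B$ satisfies $|B\cap S|=r(S)$ for all these sets $S$.

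Put $F=F_{i-1}$, $G=G_j$ and $S=F_i\cap G_j$. Submodularity gives $r(F\cup S)+r(G)\ge r(F\cup G)+r(S)$, and modularity gives $r(F\cup G)-r(G)=r(F)-r(F\cap G)$. Thus
\[
|B\cap G_j\cap(F_i\setminus F_{i-1})|=r(F\cup S)-r(F)\ge r(F_i\cap G_j)-r(F_{i-1}\cap G_j).
\]
Summing over $i$ gives $|B\cap G_j|\ge r(G_j)$. So $e_B$ is the required point.
\end{proof}

\section{The $\C\D$-index}
\label{sec-cd}

In this section we construct the pairing $\Psi(P,P')$ and apply it to subdivisions of arbitrary polytopes.

Let $\A,\B$ be noncommuting variables. Give a chain of proper faces of a $d$-polytope $P$ the weight $z_0\cdots z_{d-1}$, where $z_i=\B$ if the chain has a face of dimension $i$, and $z_i=\A-\B$ otherwise. The sum $\Psi(P)$ of these weights is a polynomial in $\C=\A+\B$ and $\D=\A\B+\B\A$ \cite{BK}. Sorting chains by their largest member gives
\[
\Psi(P)=(\A-\B)^{d}+\sum_{\sigma\ne P}\Psi(\sigma)\,\B\,(\A-\B)^{d-\dim\sigma-1}.
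\]
Exchange $\A$ and $\B$, which fixes all $\C\D$-polynomials, and average the two identities. The result is Stanley's recursion \cite{Stanley}
\[
\Psi(P)=\varepsilon_d+\sum_{\sigma\neq P}\Psi(\sigma)\,\kappa_{d-\dim\sigma},
\]
where $\varepsilon_{2i}=(\C^2-2\D)^i$, $\varepsilon_{2i+1}=0$, $\kappa_{2i}=-\frac12\varepsilon_{2i}$ and $\kappa_{2i+1}=\frac12\C\,\varepsilon_{2i}$.

For $P\subset\RR^n$ and a sequence $\J=(j_1>\dots>j_s)$ in $\{0,\dots,n\}$ with $s\ge1$, let $f(P;\J)$ count the chains of faces $P=\sigma_1\supset\dots\supset\sigma_s$ with $\dim\sigma_i=j_i$. Iterating the recursion gives
\begin{equation}
\label{eq-w}
\Psi(P)=\sum_\J f(P;\J)\,w(\J),\qquad w(\J)=\varepsilon_{j_s}\kappa_{j_{s-1}-j_s}\cdots\kappa_{j_1-j_2}.
\end{equation}

A finite set $\arr$ of linear hyperplanes partitions $\RR^n$ into relatively open \emph{cones}. Write $X\le Y$ if $X$ lies in the closure of $Y$. The least cone is denoted $O$, and the $n$-dimensional cones are the \emph{chambers}. The intersections of hyperplanes of $\arr$, including $\RR^n$, are the \emph{$\arr$-subspaces}. Let $\mu$ be their M\"obius function under inclusion.

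If $P$ is an $\arr$-polytope, the face on which $\langle x,\cdot\rangle$ is largest depends only on the cone $X$ containing $x$. We denote this face by $P_X$. If $X\le Y$ and $y\in Y$, then $P_Y$ is the face of $P_X$ on which $y$ is largest. For a chamber $\pi$, the face $P_\pi$ is a vertex $v_\pi(P)$.

For an $\arr$-subspace $L\supseteq X$, let $\nu(X,L)\ge1$ be the number of cones $Y\ge X$ that span $L$. For $X\le Y$, with $L$ the span of $Y$, put
\[
\theta_j(X,Y)=\frac1{\nu(X,L)}\sum_{\substack{X\subseteq K\subseteq L\\ \dim K=n-j}}\mu(K,L),
\]
where $K$ runs over $\arr$-subspaces. These numbers are the coefficients of characteristic elements in the sense of Aguiar, Bastidas and Mahajan \cite{ABM}.

A \emph{ladder} of length $s$ is a sequence of cones
\[
\Lambda:\quad O=X_1\le Y_1\le X_2\le Y_2\le\dots\le X_s\le Y_s\le\pi
\]
in which $\pi$ is a chamber. Choose $x_i\in X_i$, $y_i\in Y_i$ and $z\in\pi$. For small $\epsilon>0$ the vector
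\[
x_1-\epsilon y_1+\epsilon^2x_2-\epsilon^3y_2+\dots-\epsilon^{2s-1}y_s+\epsilon^{2s}z
\]
lies in a chamber $\pi'$ which does not depend on the choices. We call $(\pi,\pi')$ the \emph{ends} of $\Lambda$. For $\J$ of length $s$, put
\[
u_\J(\Lambda)=\frac{\theta_{j_1}(X_1,Y_1)}{\nu(Y_s,\RR^n)}\prod_{i=2}^s(-1)^{n-j_i-\dim X_i}\,\theta_{j_i}(X_i,Y_i).
\]
Finally, define
\begin{equation}
\label{eq-omega}
\omega(\pi,\pi')=\sum_\J w(\J)\sum_\Lambda u_\J(\Lambda),
\end{equation}
where $\Lambda$ runs over the ladders with ends $(\pi,\pi')$ and the same length as $\J$.

A function $\varphi$ on $\arr$-polytopes is a \emph{valuation} if $\sum a_i\one_{P_i}=0$ implies $\sum a_i\varphi(P_i)=0$.

\begin{theorem}
\label{thm-quadratic}
For $\arr$-polytopes $P$ and $P'$, let
\[
\Psi(P,P')=\sum_{\pi,\pi'}\omega(\pi,\pi')\,\one\{v_\pi(P)=v_{\pi'}(P')\}.
\]
Then $\Psi(P,P')$ is a valuation in each argument, and $\Psi(P,P)=\Psi(P)$.
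\end{theorem}

The proof needs three lemmas. For the braid arrangement, part (ii) of the first appears in \cite{GPS}, and it also underlies the antipode formula of \cite{AA}.

\begin{lemma}
\label{lem-sums}
Let $P$ be an $\arr$-polytope.
\begin{enumerate}[(i)]
\item For each cone $X$,
\[
\sum_{Y\ge X,\ P_Y=P_X}\theta_j(X,Y)=\one\{\dim P_X=j\}.
\]
\item For each cone $Y$ and each face $\tau$ of $P_Y$,
\[
\sum_{X\ge Y,\ P_X=\tau}(-1)^{\dim X}=(-1)^{n-\dim\tau}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vectors orthogonal to all edges of $P_X$ form an $\arr$-subspace $L_0\supseteq X$ of dimension $n-\dim P_X$. For $Y\ge X$, we have $P_Y=P_X$ exactly when $Y\subseteq L_0$. Grouping the cones $Y$ by their span turns the sum into
\[
\sum_{\substack{X\subseteq K\subseteq L_0\\ \dim K=n-j}}\ \sum_{K\subseteq L\subseteq L_0}\mu(K,L)=\one\{\dim L_0=n-j\}.
\]

(ii) Let $\arr_Y$ consist of the hyperplanes of $\arr$ that contain $Y$. Then $P_Y$ is an $\arr_Y$-polytope. Send each $X\ge Y$ to the cone $X'$ of $\arr_Y$ containing it. This is a dimension-preserving bijection onto the cones of $\arr_Y$, and $P_X=(P_Y)_{X'}$. The cones $X'$ with $(P_Y)_{X'}=\tau$ partition the relative interior of the normal cone of $P_Y$ at $\tau$, an open cell of dimension $n-\dim\tau$. Now take Euler characteristics.
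\end{proof}

The second lemma is the key step. It tests all the conditions along a ladder by comparing two vertices.

\begin{lemma}
\label{lem-ladder}
Let $\Lambda$ be a ladder with ends $(\pi,\pi')$, and let $P$ be an $\arr$-polytope. Then $v_\pi(P)=v_{\pi'}(P)$ if and only if $P_{X_i}=P_{Y_i}$ for all $i$.
\end{lemma}

\begin{proof}
Maximizing $x_1,y_1,\dots,x_s,y_s,z$ in succession leads through the faces $P_{X_1}\supseteq P_{Y_1}\supseteq\dots\supseteq P_{Y_s}$ to $v_\pi(P)$. The same procedure with each $y_i$ replaced by $-y_i$ leads to $v_{\pi'}(P)$. The equality $P_{X_i}=P_{Y_i}$ says that $y_i$ is constant on $P_{X_i}$. If this holds for all $i$, the two procedures agree at every step.

Otherwise take the first $i$ for which it fails. Both procedures reach $P_{X_i}$. One then passes to the face where $y_i$ is largest, and the other to the face where $y_i$ is smallest. These faces are disjoint, so the final vertices differ.
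\end{proof}

Versions of the third lemma are well known for matroids \cite{AFR,BJR,DF}.

\begin{lemma}
\label{lem-val}
For each chamber $\pi$ and each $v\in\RR^n$, the function $P\mapsto\one\{v_\pi(P)=v\}$ is a valuation.
\end{lemma}

\begin{proof}
Suppose $\sum a_i\one_{P_i}=0$, and fix $z\in\pi$. Take a closed cube centered at $v$ that misses every $P_i$ not containing $v$. Let $R$ be its intersection with the hyperplane $\langle z,x-v\rangle=\epsilon$. For small $\epsilon>0$, the polytope $R$ meets $P_i$ exactly when $v\in P_i$ and $v$ does not maximize $z$ on $P_i$. Thus
\[
\one\{v_\pi(P_i)=v\}=\one_{P_i}(v)-\one\{P_i\cap R\neq\emptyset\}.
\]
We have $\sum a_i\one_{P_i}(v)=0$. The Euler characteristic is a linear functional taking the value $1$ on the indicator function of each nonempty polytope \cite[Section I.7]{Barvinok}. Applying it to $\sum a_i\one_{P_i\cap R}=0$ gives $\sum a_i\one\{P_i\cap R\ne\emptyset\}=0$.
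\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-quadratic}]
The first assertion follows from Lemma~\ref{lem-val}. For the second, by \eqref{eq-w}, \eqref{eq-omega} and Lemma~\ref{lem-ladder}, it suffices to show for each $\J$ that
\begin{equation}
\label{eq-count}
\sum_{\Lambda\,:\ P_{X_i}=P_{Y_i}\text{ for all }i}u_\J(\Lambda)=f(P;\J).
\end{equation}
Let $N_i(\tau)$ count the chains of faces $\tau\supseteq\sigma_{i+1}\supset\dots\supset\sigma_s$ with $\dim\sigma_l=j_l$. In particular $N_s=1$. We carry out the summation from the top of the ladder down.

Summing $1/\nu(Y_s,\RR^n)$ over $\pi\ge Y_s$ gives $1=N_s(P_{Y_s})$. Suppose that summing over everything above $Y_i$ has produced the factor $N_i(P_{Y_i})$, which equals $N_i(P_{X_i})$. By Lemma~\ref{lem-sums}(i), summing over $Y_i$ gives $\one\{\dim P_{X_i}=j_i\}\,N_i(P_{X_i})$. If $i=1$, this is $f(P;\J)$. If $i\ge2$, we multiply by $(-1)^{n-j_i-\dim X_i}$ and sum over $X_i\ge Y_{i-1}$. By Lemma~\ref{lem-sums}(ii), the result is the sum of $N_i(\tau)$ over the $j_i$-dimensional faces $\tau$ of $P_{Y_{i-1}}$, which is $N_{i-1}(P_{Y_{i-1}})$. This proves \eqref{eq-count}.
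\end{proof}

Any finitely many polytopes are $\arr$-polytopes for a common $\arr$. So the following corollary applies to every subdivision of every polytope, with the coefficients $a_i$ given by inclusion--exclusion.

\begin{corollary}
\label{cor-subdivision}
If $P,P_1,\dots,P_m$ are $\arr$-polytopes with $\one_P=\sum_ia_i\one_{P_i}$, then
\[
\Psi(P)=\sum_{i,j}a_ia_j\,\Psi(P_i,P_j).
\]
A term vanishes unless $P_i$ and $P_j$ have a common vertex.
\end{corollary}

\begin{remark}
The degree cannot be lowered from two to one, even for matroids. The octahedron $\Delta_{2,4}$ splits into two pyramids along a square, and the numbers of $2$-faces satisfy $8\ne5+5-1$.
\end{remark}

\section{The $\C\D$-index of a matroid base polytope}
\label{sec-main}

We now specialize the pairing to matroids and prove the main theorem.

From now on $\arr$ is the braid arrangement $\{x_i=x_j\}$, so every $Q(M)$ is an $\arr$-polytope. The cones of dimension $l$ are the ordered partitions of $[n]$ into $l$ blocks, listed by decreasing value of the coordinates, and $X\le Y$ means that $Y$ refines $X$. A chamber $\pi$ is a linear order on $[n]$, and $v_\pi(Q(M))=e_{B_\pi(M)}$, where $B_\pi(M)$ is the greedy basis for $\pi$.

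Suppose $Y$ cuts the $i$th block of $X$ into $m_i$ blocks. The $\arr$-subspaces between the spans of $X$ and $Y$ form a product of partition lattices, and exactly $\prod m_i!$ cones above $X$ have the same span as $Y$. The formula for the characteristic polynomial of a partition lattice gives
\begin{equation}
\label{eq-binom}
\sum_j\theta_j(X,Y)\,q^{n-j}=\prod_i\binom q{m_i}.
\end{equation}
The end $\pi'$ of a ladder is obtained from $\pi$ by reversing those pairs of elements that are first separated by one of the $Y_i$. The polynomials $\omega(\pi,\pi')$ depend only on $n$ and on the relative position of the two orders. For matroids $N,N'$ on $[n]$, the pairing becomes
\begin{equation}
\label{eq-greedy}
\Psi(N,N')=\sum_{\pi,\pi'\,:\ B_\pi(N)=B_{\pi'}(N')}\omega(\pi,\pi').
\end{equation}

\begin{example}
For $n=2$ one finds $\omega(\pi,\pi)=\C/2$, and $\omega(\pi,\pi')=(1-\C)/2$ if $\pi'\ne\pi$. Thus \eqref{eq-greedy} gives $\C$ for the segment $Q(U_{1,2})$, and $1$ for a point.
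\end{example}

\begin{remark}
Let $Q(M)=Q(M_1)\cup Q(M_2)$ be a hyperplane split whose two pieces meet in $Q(M_0)$. By Corollary~\ref{cor-subdivision},
\[
\Psi(Q(M))=\sum_{i,j=0}^2a_ia_j\Psi(M_i,M_j),\qquad a_0=-1,\quad a_1=a_2=1.
\]
With \eqref{eq-greedy}, this is a split formula in matroid terms in every rank, as sought in \cite[Question 5.2]{Kim}. It is not a term-by-term translation of Kim's formula.
\end{remark}

Let $M$ be as in Section~\ref{sec-polytopes}. For chains $C,C'\subseteq\ZZ^\circ$, define
\begin{equation}
\label{eq-W}
W(C,C')=\sum_{C_0\subseteq C}\ \sum_{C_0'\subseteq C'}(-1)^{|C\setminus C_0|+|C'\setminus C'_0|}\,\Psi(M^{C_0},M^{C_0'}).
\end{equation}

\begin{theorem}
\label{thm-main}
Let $M$ be a matroid of rank $k$ on $[n]$ without loops or coloops. Then
\[
\Psi(Q(M))=\sum_{(C,C')}W(C,C')=\sum_{(C,C')\ \mathrm{modular}}W(C,C'),
\]
where $C$ and $C'$ run over the chains of proper cyclic flats. Moreover, $W(C,C')$ depends only on $n$, $k$, the sizes and ranks of the members of $C$ and of $C'$, and the numbers $|F\cap G|$ for $F\in C$, $G\in C'$.
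\end{theorem}

To discard the pairs that are not modular, we use the Brianchon--Gram relation \cite{BR}. It states that, for a polytope $P$ given by linear equations and inequalities,
\[
\one_P=\sum_\sigma(-1)^{\dim\sigma}\,\one_{T_\sigma P}.
\]
Here $\sigma$ runs over the faces of $P$, and the tangent cone $T_\sigma P$ is defined by those constraints that hold with equality on $\sigma$. Although $\Psi$ is not a valuation, it satisfies a relation of the same form.

\begin{proposition}
\label{prop-BG}
With $\sigma$ running over the faces of $Q(M)$,
\[
\Psi(Q(M))=\sum_\sigma(-1)^{\dim\sigma}\,\Psi(Q(M^{D_\sigma})).
\]
\end{proposition}

\begin{proof}
Fix chambers $\pi,\pi'$ and a $k$-subset $B$, and put
\[
\eta(N)=\one\{B_\pi(N)=B=B_{\pi'}(N)\}.
\]
By Theorem~\ref{thm-quadratic}, $\Psi(Q(N))$ is a fixed linear combination of such functions for $N$ of rank $k$. So it suffices to prove the identity for $\eta$.

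Choose $z\in\pi$ and $z'\in\pi'$. Put $v=e_B$ and
\[
V=\{F\in\ZZ^\circ:v(F)>r(F)\},\qquad T=\{F\in\ZZ^\circ:v(F)=r(F)\}.
\]
For $A\subseteq T$, let $\phi(A)=1$ if $v$ maximizes both $z$ and $z'$ on
\[
\{x\in\Delta:x(F)\le r(F)\text{ for all }F\in A\},
\]
and let $\phi(A)=0$ otherwise. Maximality on a convex set is a local property. Hence, for every closed $D$,
\begin{equation}
\label{eq-eta}
\eta(M^D)=\one\{D\cap V=\emptyset\}\,\phi(D\cap T).
\end{equation}
By M\"obius inversion there are integers $m(A)$ with $\phi(A')=\sum_{A\subseteq A'}m(A)$ for all $A'\subseteq T$. Put $Q_A=Q(M)\cap\bigcap_{F\in A}H_F$. Then
\[
\sum_\sigma(-1)^{\dim\sigma}\eta(M^{D_\sigma})=\sum_{A\subseteq T}m(A)\sum_{\sigma\subseteq Q_A}(-1)^{\dim\sigma}\,\one\{D_\sigma\cap V=\emptyset\}.
\]
Describe $Q_A$ by \eqref{eq-ineq} together with the equations indexed by $A$. The point $v$ lies in $\Delta$ and satisfies these equations. So $v\in T_\sigma Q_A$ exactly when $D_\sigma\cap V=\emptyset$. By the Brianchon--Gram relation, the inner sum is $\one_{Q_A}(v)=\one\{V=\emptyset\}$. This also holds when $Q_A$ is empty. The total is therefore $\one\{V=\emptyset\}\,\phi(T)$, which is $\eta(M)$ by \eqref{eq-eta}.
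\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The first equality follows from Proposition~\ref{prop-chains} and Corollary~\ref{cor-subdivision}. Apply it to each matroid $M^{D_\sigma}$, and substitute in Proposition~\ref{prop-BG}. This gives
\[
\Psi(Q(M))=\sum_{(C,C')}W(C,C')\sum_{\sigma\,:\ C\cup C'\subseteq D_\sigma}(-1)^{\dim\sigma}.
\]
The inner sum runs over the faces of $Q(M)\cap\bigcap_{F\in C\cup C'}H_F$. By Euler's relation it is $1$ if this polytope is nonempty, and it is $0$ otherwise. Lemma~\ref{lem-modular} now gives the second equality.

Finally, write the chains as $(F_i)$ and $(G_j)$, with $\emptyset$ and $[n]$ adjoined. The stated data determine the sizes of the cells $(F_i\setminus F_{i-1})\cap(G_j\setminus G_{j-1})$. Hence two pairs of chains with the same data differ by a permutation of $[n]$ which preserves the ranks of their members. Since $\omega$ is invariant under permutations of $[n]$, the two pairs have the same $W$.
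\end{proof}

Eberhardt \cite{Eberhardt} showed that the Tutte polynomial is determined by the abstract lattice of cyclic flats together with their sizes and ranks. These data do not determine the $f$-vector \cite{FS}. The next corollary shows that adding the sizes of pairwise intersections is enough for all flag numbers.

\begin{corollary}
Let $M$ and $N$ be matroids on $[n]$ without loops or coloops. Suppose a bijection between their cyclic flats preserves the ranks $r(F)$ and all the numbers $|F\cap G|$. Then $\Psi(Q(M))=\Psi(Q(N))$.
\end{corollary}

\begin{proof}
The bijection preserves sizes and inclusions, so it matches the terms of the first sum in Theorem~\ref{thm-main}.
\end{proof}

\begin{example}
Let $M$ be obtained from $U_{3,4}$ by replacing each element with a parallel pair. It is not split. Its proper cyclic flats are the unions of one or two parallel pairs, and two chains form a modular pair exactly when together they involve at most three of the four parallel pairs. Let $M_i$ be the matroid of rank $3$ on $8$ elements with $i$ parallel pairs whose simplification is uniform. Theorem~\ref{thm-main} and inclusion--exclusion give
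\[
\Psi(Q(M))=4\Psi(Q(M_3))-6\Psi(Q(M_2))+4\Psi(Q(M_1))-\Psi(Q(M_0)).
\]
For the numbers of vertices this reads $32=4\cdot38-6\cdot44+4\cdot50-56$.
\end{example}

\section{Special classes of matroids}
\label{sec-classes}

This section applies the preceding results to split matroids, Dowling geometries, and matroids whose chains of cyclic flats are short.

A connected matroid is \emph{split} exactly when its proper cyclic flats are pairwise incomparable \cite[Theorem 11]{BKSYY}. Then every subset of $\ZZ^\circ$ is closed, and every chain has at most one member. Write $\Psi_D=\Psi(Q(M^D))$. Applying Theorem~\ref{thm-main} to $M$, and to each $M^D$ with $|D|\le2$, gives
\[
\Psi(Q(M))=\Psi_\emptyset+\sum_{F\in\ZZ^\circ}\bigl(\Psi_{\{F\}}-\Psi_\emptyset\bigr)+\sum_{\{F,G\}}\bigl(\Psi_{\{F,G\}}-\Psi_{\{F\}}-\Psi_{\{G\}}+\Psi_\emptyset\bigr).
\]
The last sum is over the modular pairs of distinct proper cyclic flats. This is the expansion of Faustini and Vargas \cite[Theorem 1.1]{FV}, who also give recursions for its terms.

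Next let $\Gamma$ be a finite group and $m\ge3$. The \emph{Dowling geometry} $M_m(\Gamma)$ has as elements the joints $p_1,\dots,p_m$ and the edges $(i,j,g)$ with $1\le i<j\le m$ and $g\in\Gamma$ \cite{Dowling}. A flat is specified by a \emph{shape}, which is a set $Z\subseteq[m]$ with a partition of $[m]\setminus Z$ into blocks, and a labeling $\alpha\in\Gamma^m$. The flat consists of all joints and edges within $Z$, and the edges $(i,j,\alpha_i^{-1}\alpha_j)$ with $i,j$ in a common block. Its rank is $m$ minus the number of blocks. It is cyclic exactly when $|Z|\ne1$ and no block has size $2$.

Nonisomorphic groups give nonisomorphic matroids \cite{Dowling}, and these are not split for $m\ge4$. The analogue of the following corollary for valuative invariants is due to Bonin and Kung \cite{BoKu}.

\begin{corollary}
The polynomial $\Psi(Q(M_m(\Gamma)))$ depends only on $m$ and $|\Gamma|$.
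\end{corollary}

\begin{proof}
The blocks occurring in a chain of flats are pairwise nested or disjoint. By labeling the maximal ones, we can specify the whole chain by its chain of shapes and a single $\alpha\in\Gamma^m$. Conversely, every $\alpha$ gives a chain of flats with these shapes. Each such chain arises from $|\Gamma|^b$ labelings, where $b$ is the number of maximal blocks plus the number of indices lying in no block.

Fix two chains of shapes, with labelings $\alpha$ and $\alpha'$. We have $\alpha_i^{-1}\alpha_j=(\alpha'_i)^{-1}\alpha'_j$ exactly when $\alpha'_i\alpha_i^{-1}=\alpha'_j\alpha_j^{-1}$. So the data on which $W$ depends are determined by the shapes, by $|\Gamma|$, and by the pattern of equalities among the $m$ elements $\alpha_i'\alpha_i^{-1}$. The number of pairs $(\alpha,\alpha')$ with a given pattern depends only on $|\Gamma|$. Now use the first sum in Theorem~\ref{thm-main}.
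\end{proof}

The sum \eqref{eq-greedy} is long, but for face numbers it can be replaced by one that is quick to evaluate.

\begin{proposition}
\label{prop-time}
Fix $h$. Let $M$ be given by its cyclic flats and their ranks, and suppose that every chain in $\ZZ^\circ$ has at most $h$ members. Then the $f$-vector of $Q(M)$ can be computed in time polynomial in $n$ and $|\ZZ|$. In fixed rank, it can be computed in time polynomial in $n$.
\end{proposition}

\begin{proof}
Put $P=Q(M)$. Lemma~\ref{lem-sums} and \eqref{eq-binom} give
\[
\sum_\sigma(-q)^{n-\dim\sigma}=\sum_{X\le Y}(-1)^{\dim X}\prod_i\binom q{m_i}\,\one\{P_X=P_Y\}.
\]
Let $Y^*$ be obtained from $Y$ by reversing the order of its blocks within each block of $X$. For a matroid $N$, let $\rho_N(Y)$ assign to each block of $Y$ the increase in rank when that block is added to the earlier ones. These numbers are the sums of coordinates over the blocks at any point of $Q(N)_Y$.

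A vector $y\in Y$ is constant on blocks, and on $P_X$ it is largest at $P_Y$ and smallest at $P_{Y^*}$. Hence $P_X=P_Y$ exactly when $\rho_M(Y)=\rho_M(Y^*)$. By Lemma~\ref{lem-val}, applied to a chamber above $Y$, the function $\one\{\rho_N(Y)=\rho\}$ is a valuation in $N$ for each $\rho$, and likewise for $Y^*$. There are at most $|\ZZ|^h$ chains. So by Proposition~\ref{prop-chains} it suffices to evaluate
\[
\sum_{X\le Y}(-1)^{\dim X}\prod_i\binom q{m_i}\,\one\{\rho_N(Y)=\rho_{N'}(Y^*)\}
\]
in polynomial time, for $N=M^C$ and $N'=M^{C'}$.

The two chains divide $[n]$ into at most $(h+1)^2$ cells. The ranks of a set in $N$ and $N'$ depend only on its \emph{type}, the vector of sizes of its intersections with the cells. Choose the blocks of $X$ in order, and within each of them choose the blocks of $Y$ in order. At any stage let $S$ be the union of the finished blocks of $X$, let $T$ be the current one, and let $U\subseteq T$ be the union of the $m$ blocks of $Y$ chosen so far in $T$. A nonempty $A\subseteq T\setminus U$ may come next exactly when
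\[
r_N(S\cup U\cup A)-r_N(S\cup U)=r_{N'}(S\cup(T\setminus U))-r_{N'}(S\cup(T\setminus(U\cup A))).
\]
When $U=T$, we multiply by $-\binom qm$ and choose the next block of $X$, if any.

The total weight of all completions depends only on $m$ and the types of $S$, $T$ and $U$. There are $n^{O(h^2)}$ such states, and the number of choices of a given type at each step is a product of binomial coefficients. So the recursion on states runs in polynomial time. In rank $k$ we have $h<k$ and $|\ZZ|\le(n+1)^k$.
\end{proof}

We do not have a cancellation-free expression for $W(C,C')$, and we do not know whether Proposition~\ref{prop-time} holds without a bound on $h$.

\section{Unimodality}
\label{sec-peaks}

In this section we construct matroid base polytopes whose $f$-vectors have many peaks. As in the classical nonunimodal examples for simplicial polytopes \cite[Section 8.6]{Ziegler}, we superpose families of faces concentrated in different dimensions.

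Say that $(f_i)$ has \emph{at least $p$ peaks} if there are indices $i_1<j_1<i_2<\dots<j_{p-1}<i_p$ with $f_{i_a}>f_{j_a}<f_{i_{a+1}}$ for all $a<p$.

\begin{theorem}
\label{thm-peaks}
There is a constant $\gamma>0$ such that, for every large even $n$, there is a connected split matroid $M$ on $[n]$ for which the $f$-vector of $Q(M)$ has at least $\gamma\sqrt n$ peaks.
\end{theorem}

Put $n=2m$. For $1\le t\le m/100$, let $R_t=\Delta_{m-t,m}\times\Delta_{t,m}$, and let $N_t$ be its number of faces. The two factors are affinely isomorphic. Each has at most $3^m$ faces, and one of these is a simplex with $m-t+1$ vertices. Hence
\begin{equation}
\label{eq-Nt}
2^{1.98m}\le N_t\le9^m.
\end{equation}

\begin{lemma}
\label{lem-moment}
The average of $(\dim\sigma-(m-t))^2$ over the faces $\sigma$ of $R_t$ is at most $4m$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(I,J)$ of disjoint subsets of $[m]$ with $|I|<t$. Encode a face of $\Delta_{t,m}$ of positive dimension by the set $I$ of coordinates identically $1$ and the set $J$ of nonconstant coordinates. Encode a vertex $e_B$ by $(B\setminus\{\max B\},\{\max B\})$. This is an injection into $\Omega$, and the dimension of the face is $|J|-1$. The image contains all pairs with $|J|>t$, which make up at least half of $\Omega$.

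Choose $(I,J)$ uniformly from $\Omega$, and put $i=t-|I|\ge1$. For $1\le l<t$, the ratio of the probabilities of $|I|=l-1$ and $|I|=l$ is $2l/(m-l+1)\le1/2$. So the value $i$ has probability at most $2^{1-i}$. Given $i$, the variable $\xi=|J|-1-(m-t)/2$ has mean $i/2-1$ and variance at most $m/4$. The average of $\xi^2$ over $\Omega$ is therefore at most
\[
m/4+\sum_{i\ge1}2^{1-i}(i/2-1)^2=m/4+1.
\]
Its average over the faces of $\Delta_{t,m}$ is then at most $m/2+2\le m$. Apply $(\xi_1+\xi_2)^2\le2\xi_1^2+2\xi_2^2$ to the two factors of $R_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-peaks}]
Let $m$ be large, $L=\lceil10\sqrt m\rceil$ and $p=\lfloor m/(400L)\rfloor$. For $1\le a\le p$, put $t_a=4aL$ and $\lambda_a=\lfloor10^m/N_{t_a}\rfloor$. Then $t_a\le m/100$, and \eqref{eq-Nt} gives
\[
\lambda_a\le2^{1.35m},\qquad 10^m-9^m\le\lambda_aN_{t_a}\le10^m.
\]

Choose $m$-subsets of $[n]$ greedily so that any two satisfy $|F\setminus G|>m/50$. Each choice excludes at most $\bigl(\sum_{i\le m/50}\binom mi\bigr)^2\le2^{0.29m}$ sets, by the entropy bound. So we can choose at least $2^{1.7m}\ge\sum_a\lambda_a$ sets. For each $a$, assign rank $m-t_a$ to $\lambda_a$ of them, and discard the sets left over. Any two of the remaining sets satisfy
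\begin{equation}
\label{eq-far}
r(F)+r(G)>m+|F\cap G|.
\end{equation}
By Theorem~\ref{thm-axioms}, they are the proper cyclic flats of a matroid $M$ of rank $m$. The point $(\frac12,\dots,\frac12)$ satisfies all inequalities in \eqref{eq-ineq} strictly, so $M$ is connected. It is split because its proper cyclic flats are incomparable.

On $\Delta=\Delta_{m,n}$ we have $x(F)+x(G)\le m+|F\cap G|$. By \eqref{eq-far}, the polytopes $\Delta\cap H_F$ are pairwise disjoint faces of $Q(M)$. For each $a$, exactly $\lambda_a$ of them are copies of $R_{t_a}$. A face of $Q(M)$ lying in no $H_F$ is cut out by equations $x_i=0$ and $x_i=1$ alone, so there are at most $9^m$ such faces.

By Lemma~\ref{lem-moment}, the proportion of faces of $R_t$ whose dimension is at distance at least $uL$ from $m-t$ is at most $1/(25u^2)$. Consider the intervals
\[
I_a=[m-t_a-L,\ m-t_a+L),\qquad J_a=[m-t_a-3L,\ m-t_a-L).
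\]
Each contains $2L$ integers, and $J_a$ lies between $I_{a+1}$ and $I_a$. On either side of $J_a$, the points $m-t_b$ are at distances at least $L,5L,9L,\dots$ from it. Therefore
\begin{gather*}
\sum_{i\in I_a}f_i\ge\frac{24}{25}(10^m-9^m)>\frac{10^m}2,\\
\sum_{j\in J_a}f_j\le9^m+2\cdot10^m\sum_{u\ge1}\frac1{25u^2}<\frac{10^m}2.
\end{gather*}
Thus each $I_a$ contains an index with $f_i>10^m/(4L)$, and each $J_a$ contains an index with $f_j<10^m/(4L)$. The $f$-vector has at least $p$ peaks, and $p\sim\sqrt m/4000$.
\end{proof}

\end{document}
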